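\documentclass[10pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
\let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Burn}{Burn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Oi}{\Omega^\infty}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\eb}{\bar{e}}
\newcommand{\powser}[1]{[\![#1]\!]}
\newcommand{\len}[1]{\lvert#1\rvert}
\newcommand{\gbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\dfn}{\textbf}

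\title{Euler classes and the logarithm on Morava $E$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rezk's formula for the logarithmic operation
on Morava $E$-theory, at all primes and heights.  A multiplicative
transfer for the group $(\Z/p)^n$ turns any unit into one which is
congruent to $1$ modulo an Euler class, and on units of this kind the
operation is given by the ordinary logarithm series.  The proof uses
neither the homology of $\Oi\Sph$ nor the $E$-theory of symmetric
groups.
\end{abstract}

\maketitle

\section{Introduction}

The $p$-adic logarithm is determined by two properties: it takes
products to sums, and it is close to $x-1$ when $x$ is close to $1$.
Together these force
$$\log x=\lim_{k\to\infty}\frac{x^{p^k}-1}{p^k}.$$
The logarithmic cohomology operation of \cite{rezk} has a version of
each property.  It takes multiplicative transfers to additive ones, and
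it is close to $x-1$ on highly suspended spaces.  We show that Rezk's
formula for this operation on Morava $E$-theory follows from these two
facts, by way of the same limit.  We begin with the objects which enter
into the formula.

\subsection{Morava $E$-theory and level structures}
\label{subsec-morava}

Fix a prime $p$ and a formal group of height $n\geq1$ over a perfect
field $\kappa$ of characteristic $p$.  Let $\Gamma$ be its universal
deformation, defined over $\O=W\kappa\powser{u_1,\dots,u_{n-1}}$, and
let $\m\subset\O$ be the maximal ideal.  The associated \dfn{Morava
$E$-theory} is a Landweber exact, $K(n)$-local commutative
$\Sph$-algebra $E$ with $\pi_*E=\O[u^{\pm1}]$ \cite{goerss-hopkins}.  We
fix a coordinate $T\in\tE^0\CP^\infty$, which gives complex vector
bundles Thom and Euler classes in degree $0$.  The series
$[p]_\Gamma(T)$ is a unit multiple of a unique monic polynomial $f(T)$
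with $f(T)\equiv T^{p^n}\bmod\m$.

Let $\Lambda=\Z_p^n$, with Pontryagin dual $\Lambda^*$, and put
$$G=\Lambda/p\Lambda,\qquad G^*=\Lambda^*[p],\qquad R=E^0BG.$$
Each character $\alpha\in G^*$ has an Euler class $t_\alpha\in R$, and
$t_{\alpha+\beta}=t_\alpha+_\Gamma t_\beta$.  Choose a basis
$\alpha_1,\dots,\alpha_n$ of $G^*$ and write $t_i=t_{\alpha_i}$.  The
standard calculation for abelian groups \cite[\S5]{hkr} gives
$$R=\O[t_1,\dots,t_n]/(f(t_1),\dots,f(t_n)),\qquad
E^0(BG\times X)=R\otimes_\O E^0X$$
for every space $X$.

Let $D_1$ be the ring which classifies Drinfel'd level structures
$G^*\to\Gamma$.  It is a regular local ring, hence a domain, and is
finite and free over $\O$ \cite[\S4]{drinfeld},
\cite[\S7]{strickland-subgroups}.  The universal level structure is an
$\O$-algebra map $\chi\colon R\to D_1$, and the level condition says that
\begin{equation}\label{eq-level}
f(T)=\prod_{\alpha\in G^*}(T-\chi(t_\alpha))\qquad\text{in $D_1[T]$.}
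\end{equation}
We write $D\supseteq D_1$ for the union of the corresponding rings for
the groups $\Lambda^*[p^r]$.

\subsection{Power operations}

The multiplicative $E_\infty$-structure on $\Oi E$ gives operations
$P_q\colon E^0X\to E^0(B\Sigma_q\times X)$ which preserve products and
$1$.  If $S$ is a $G$-set with $q$ elements, pulling back along
$BG\to B\Sigma_q$ gives
$$P_S\colon E^0X\to E^0(BG\times X).$$
The dual $A^*$ of a subgroup $A\subseteq G^*$ is a quotient of $G$, and
so is a $G$-set.  The operation $\psi_A$ is the composite
$$E^0X\xrightarrow{P_{A^*}}R\otimes_\O E^0X
\xrightarrow{\chi\otimes1}D\otimes_\O E^0X.$$
These are Ando's operations \cite{ando}, as they are defined in
\cite[\S11]{rezk}, for the subgroups of $\Lambda^*$ which are killed by
$p$.

\subsection{The logarithm}
\label{subsec-logarithm}

The invertible components of $\Oi E$ form a grouplike $E_\infty$-space
$GL_1(E)$ under multiplication.  It deloops to a spectrum $\gl_1(E)$
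with $\gl_1(E)^0(X)=(E^0X)^\times$ \cite{may}.

The \dfn{Bousfield--Kuhn functor} $\Phi$ takes based spaces to
$T(n)$-local spectra and has the following properties
\cite{bousfield}, \cite[Thm.~1.1]{kuhn}.
\begin{enumerate}
\item[(a)] There is a natural equivalence $\Phi\Oi Y\simeq L_{T(n)}Y$
for spectra $Y$.
\item[(b)] For a finite based complex $V$ with a $v_n$-self map
$v\colon\Sigma^hV\to V$, there is an isomorphism
$[\Sigma^\infty V,\Phi Z]\cong\colim_j[\Sigma^{jh}V,Z]_*$, natural in
the based space $Z$.
\end{enumerate}
Let $s\colon GL_1(E)\to\Oi E$ be the based map $x\mapsto x-1$.  The
\dfn{logarithm} $\ell=\ell_{n,p}$ is the map of spectra
$$\gl_1(E)\to L_{T(n)}\gl_1(E)\simeq\Phi GL_1(E)
\xrightarrow{\Phi(s)}\Phi\Oi E\simeq E.$$
In \cite[\S3]{rezk} the functor $L_{K(n)}\Phi$ is used in place of
$\Phi$.  This gives the same map, because $E$ is $K(n)$-local.

\subsection{The formula}

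For a subgroup $A\subseteq\Lambda^*[p]$ of order $p^j$, define the
integer
$$\nu(A)=(-1)^jp^{(j-1)(j-2)/2}.$$
We prove the main theorem of \cite{rezk}.

\begin{thm}[{Rezk \cite[Thm.~1.11]{rezk}}]\label{thm-main}
There is a unique natural operation $M\colon(E^0X)^\times\to E^0X$ such
that
\begin{equation}\label{eq-M}
1+pM(x)=\prod_{A\subseteq\Lambda^*[p]}\psi_A(x)^{\nu(A)}
\qquad\text{in $D\otimes_\O E^0X$.}
\end{equation}
For every space $X$ and every $x\in(E^0X)^\times$,
$$\ell_{n,p}(x)=\sum_{i=1}^\infty(-1)^{i-1}\frac{p^{i-1}}{i}M(x)^i.$$
\end{thm}

The domain of $M$ is the group of units because some exponents in
\eqref{eq-M} are negative.  We abbreviate the series as
$$\lambda(z)=\sum_{i\geq1}(-1)^{i-1}\frac{p^{i-1}}{i}z^i,$$
so that formally $\lambda(z)=\frac1p\log(1+pz)$.  Its coefficients lie
in $\Z_p$ and tend to $0$, also when $p=2$.

\subsection{Structure of the proof}

In \S\ref{sec-even} we reduce to the case of a finite complex $X$ with
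only even cells.  The rest of the argument takes place on $BG\times X$,
and has two parts.

\textit{First part} (\S\ref{sec-burnside}).  The virtual $G$-set
$e=\sum\nu(A)[A^*]$ determines a class $\eb\in R$, which turns out to be
a unit multiple of the Euler class of the reduced regular
representation.  It also determines a power operation $P_e$ on units,
and we show that
$$P_e(x)=1+\eb\,M(x),\qquad \ell(P_e(x))=\eb\,\ell(x).$$
The first identity produces $M$.  The second holds for any map of
spectra $\gl_1(E)\to E$.

\textit{Second part} (\S\ref{sec-thom}).  We show that
$$\ell(1+\eb z)=\eb\,\lambda(z).$$
The reason is that the $p^k$-th power of $1+\eb z$ comes from a Thom
space which, over a fixed finite part of its base, is a high suspension
when $k$ is large.

These three identities give $\eb\,\ell(x)=\eb\,\lambda(M(x))$, and the
factor $\eb$ can be cancelled (\S\ref{sec-proof}).

\subsection{Earlier work}

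The only earlier proof of \eqref{thm-main} that we know is Rezk's.  He
shows that $\ell$ is the power operation attached to a class in the
completed $E$-homology of $\Oi\Sph$, characterizes this class by
identities in a Hopf ring, and then constructs it using the character
theory of \cite{hkr} and Strickland's theorem on symmetric groups
\cite{strickland-symmetric}.  None of these steps is used here.  They
do give further information, which we do not reprove: a description of
$\ell$ for every $K(n)$-local commutative $\Sph$-algebra, and a formula
for a large class of $K(1)$-local ones.  For a refinement of that
formula at $p=2$, see \cite[\S5.5]{carmeli-yuan}.

We take two ideas from \cite{rezk}.  One is the element $e$, which is
$p$ times a Burnside idempotent of the kind computed by Gluck
\cite{gluck}.  The other is that power operations on units are
transfers for $\gl_1(E)$.  Lemma \ref{lemma-evaluation} is an elementary
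special case of the injectivity of the character map of \cite{hkr}.
The detection principle \eqref{prop-detection} is of a familiar type;
compare \cite{kashiwabara}.  Lemma \ref{lemma-suspension} is close in
spirit to work of Stacey and Whitehouse \cite{stacey-whitehouse}, who
describe the Bousfield--Kuhn projection on operations into $K(n)$ by
looping.  What appears to be new is the use of the Euler class to pass
from suspensions to arbitrary units.

\subsection{Conventions}

Spaces have the homotopy type of CW complexes.  An \dfn{even complex}
is a finite CW complex all of whose cells have even dimension.  If $X$
is one, then $E^1X=0$, and both $E^0X$ and $E^0(BG\times X)$ are finite
free $\O$-modules.  Tensor products are over $\O$, and we regard $R$ and
$E^0X$ as subrings of $E^0(BG\times X)$.

\section{Reduction to even complexes}
\label{sec-even}

In this section we show that even complexes detect operations on
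units.

\begin{lemma}\label{lemma-limit}
For a CW complex $X$ we have $E^0X\cong\lim E^0X'$, where $X'$ runs over
the finite subcomplexes of $X$.
\end{lemma}

\begin{proof}
Let $(-)^\vee$ denote Matlis duality over the complete local ring $\O$.
For a cofiltered system of finitely generated modules $N_i$ we have
$\lim N_i=(\colim N_i^\vee)^\vee$, so $\lim$ is exact on such systems.
Hence $X\mapsto\lim E^*X'$ is a cohomology theory which takes disjoint
unions to products.  The map to it from $E^*$ is an isomorphism on a
point, and so on all CW complexes.
\end{proof}

In particular $\lambda(z)$ is defined for every $z\in E^0X$, naturally
in $X$, since the series converges on each finite subcomplex.  Its tails
are divisible by arbitrarily large powers of $p$, so it also converges
$p$-adically in $E^0X$.

\begin{prop}\label{prop-detection}
Two natural operations $(E^0X)^\times\to E^0X$ which agree on even
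complexes agree on all spaces.
\end{prop}

\begin{proof}
By \eqref{lemma-limit} it is enough to compare them on a finite complex
$X$, which we may take to be connected and based.  We show that any
$x\in(E^0X)^\times$ is pulled back from a unit on an even complex.

By Landweber exactness \cite{landweber},
$E^*X=E^*\otimes_{MU^*}MU^*X$.  Thus $x$ is a finite sum
$$x=x_0+\sum c_iy_i,\qquad x_0\in\O^\times,\quad c_i\in E^{-2d_i},\quad
y_i\in\widetilde{MU}{}^{2d_i}X.$$
The $y_i$ define a map from $X$ to the product $Y$ of the basepoint
components of the spaces $\Oi\Sigma^{2d_i}MU$.  The same expression in
the universal classes is a unit in $E^0Y$ which pulls back to $x$.

Wilson's theorem \cite{wilson}, \cite{ravenel-wilson} states that the
integral homology of each factor of $Y$ is torsion free and concentrated
in even degrees.  These factors are also simply connected and of finite
type.  So $Y$ has a CW model with finite skeleta and only even cells,
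and the map from $X$ factors through a skeleton.
\end{proof}

\section{The Euler class and a Burnside ring element}
\label{sec-burnside}

In this section we construct $M$, and prove the two identities of the
first part.

\subsection{The Euler class}

The reduced regular representation of $G$ has Euler class
$$a=\prod_{\alpha\neq0}t_\alpha\in R.$$
By \eqref{eq-level} we have $\chi(a)=\pm f'(0)$.  Since
$[p]_\Gamma'(0)=p$, this gives
\begin{equation}\label{eq-chi-a}
\chi(a)\in p\,\O^\times.
\end{equation}
In particular $\chi(t_\alpha)\neq0$ for $\alpha\neq0$.  As
$\alpha\mapsto\chi(t_\alpha)$ is a homomorphism for the formal group
law, the $p^n$ elements $\chi(t_\alpha)$ are distinct.

An endomorphism $g$ of $G$ acts on $R$ by
$g^*t_\alpha=t_{\alpha\circ g}$.  Let $\chi_g\colon D_1\otimes R\to D_1$
be the $D_1$-linear extension of $\chi\circ g^*$.

\begin{lemma}\label{lemma-evaluation}
An element of $D_1\otimes R$ which is killed by $\chi_g$ for all
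$g\in\End(G)$ is zero.
\end{lemma}

\begin{proof}
The element is a polynomial in $t_1,\dots,t_n$ over the domain $D_1$, of
degree less than $p^n$ in each variable.  As $g$ varies,
$(\alpha_1\circ g,\dots,\alpha_n\circ g)$ runs through all $n$-tuples in
$G^*$.  So the polynomial vanishes on a product of $n$ sets, each having
$p^n$ elements.
\end{proof}

Let $N$ be an $\O$-module.  Call $w\in R\otimes N$ \dfn{concentrated} if
$g^*w=w$ for every invertible $g\in\End(G)$, and $g^*w=0$ for every
other $g$.  The class $a$ is concentrated: an invertible $g$ permutes
its factors, and any other $g$ kills one of them.

\begin{prop}\label{prop-concentrated}
The class $a$ is part of an $\O$-basis of $R$.  If $N$ is free, then
every concentrated element of $R\otimes N$ lies in $a\otimes N$.
\end{prop}

\begin{proof}
We have $R/\m R=\kappa[t_1,\dots,t_n]/(t_1^{p^n},\dots,t_n^{p^n})$.  Each
factor $t_\alpha$ of $a$ has a nonzero linear term.  So the lowest term
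of $a$ is a nonzero form of degree $p^n-1$, and there are no relations
in this degree.  Thus $a\notin\m R$, which proves the first statement.
Choose an $\O$-linear map $\rho\colon R\to\O$ with $\rho(a)=1$.

For the second statement we may take $N=\O$.  If $w$ is concentrated,
then every $\chi_g$ takes the same value on $\chi(a)\otimes w$ as on
$\chi(w)\otimes a$.  These two elements of $D_1\otimes R$ are therefore
equal, by \eqref{lemma-evaluation}.  Applying $1\otimes\rho$ gives
$\chi(w)=\rho(w)\chi(a)$.  Now $w-\rho(w)a$ is concentrated and killed
by $\chi$, so it is killed by every $\chi_g$, and is zero.
\end{proof}

\subsection{The element $e$}

Let $\Burn(G)$ be the Burnside ring of $G$, and set
$$e=\sum_{A\subseteq G^*}\nu(A)[A^*]\in\Burn(G).$$
We count its fixed points under a subgroup $K\subseteq G$.  Let
$K^\perp\subseteq G^*$ be the annihilator of $K$, and let $q$ be its
rank.  The group $K$ acts trivially on $A^*$ if $A\subseteq K^\perp$,
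and without fixed points otherwise.  Since
$\nu(A)\len{A}=p\,(-1)^jp^{j(j-1)/2}$ when $\len{A}=p^j$, the Gaussian
binomial theorem gives
$$\#e^K=p\sum_{j=0}^q(-1)^jp^{j(j-1)/2}\gbinom{q}{j}_p
=p\prod_{i=0}^{q-1}(1-p^i).$$
This is $p$ if $K=G$, and is $0$ otherwise.  A virtual $G$-set is
determined by its numbers of fixed points, and
$\#(g^*e)^K=\#e^{g(K)}$.  Hence for $g\in\End(G)$,
\begin{equation}\label{eq-e-concentrated}
g^*e=\begin{cases}e&\text{if $g$ is invertible,}\\
0&\text{otherwise.}\end{cases}
\end{equation}

A finite $G$-set $S$ gives a covering $EG\times_GS\to BG$.  Let
$\bar S\in R$ be the transfer of $1$ along it.  The assignment
$S\mapsto\bar S$ extends to an additive map $\Burn(G)\to R$ which
commutes with each $g^*$.  Write $\eb$ for the image of $e$.

\begin{prop}\label{prop-e-is-euler}
We have $\eb\in\O^\times\cdot a$, $\chi(\eb)=p$, and $\eb^2=p\eb$.
\end{prop}

\begin{proof}
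By \eqref{eq-e-concentrated} the class $\eb$ is concentrated, so
$\eb=ca$ for some $c\in\O$ by \eqref{prop-concentrated}.  The class $a$
restricts to zero on each proper subgroup $H$ of $G$, so
$\tr_H^G(1)\cdot a=0$ by the projection formula.  Only the term $A=0$ of
$e$ contributes to $\eb a$, and $\nu(0)=p$; thus $\eb a=pa$.  Multiplying
by $c$ gives $\eb^2=p\eb$.  Applying $\chi$ and cancelling $\chi(a)$
gives $\chi(\eb)=p$.  Finally $c\,\chi(a)=p$, so $c$ is a unit by
\eqref{eq-chi-a}.
\end{proof}

By \eqref{prop-concentrated} and \eqref{prop-e-is-euler} we may fix an
$\O$-linear map
$$\sigma\colon R\to\O\qquad\text{with}\qquad\sigma(\eb)=1.$$

\subsection{Power operations as transfers}

Recall the description of the transfer in the cohomology theory of a
spectrum $Y$ \cite{kahn-priddy}, \cite[Ch.~4]{adams}.  For a
$q$-sheeted covering $Z'\to Z$, the transfer of $y\colon Z'\to\Oi Y$ is
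the composite
$$Z\to E\Sigma_q\times_{\Sigma_q}(Z')^q\to
E\Sigma_q\times_{\Sigma_q}(\Oi Y)^q\to\Oi Y,$$
where the first map sends a point to its fiber and the last is the
$E_\infty$-structure.  Take $Y=\gl_1(E)$, the covering
$(EG\times_GS)\times X\to BG\times X$, and a class $y$ pulled back from
$x\in(E^0X)^\times$.  The composite is then the definition of $P_S(x)$.

It follows that $S\mapsto P_S(x)$ extends to a homomorphism
$\Burn(G)\to E^0(BG\times X)^\times$ which commutes with each $g^*$.  In
particular we have the unit
$$P_e(x)=\prod_{A\subseteq G^*}P_{A^*}(x)^{\nu(A)}.$$
We define a natural operation on units, for all spaces $X$, by
$$M(x)=(\sigma\otimes1)(P_e(x)-1)\in E^0X.$$

\begin{prop}\label{prop-first-part}
For every space $X$ and every $x\in(E^0X)^\times$,
\begin{enumerate}
\item[(a)] $P_e(x)=1+\eb\,M(x)$, and
\item[(b)] $\ell(P_e(x))=\eb\,\ell(x)$.
\end{enumerate}
\end{prop}

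\begin{proof}
By \eqref{eq-e-concentrated}, the element $P_e(x)-1$ of $R\otimes E^0X$
is concentrated.  If $X$ is an even complex, it therefore has the form
$\eb\otimes z$, by \eqref{prop-concentrated} and
\eqref{prop-e-is-euler}; applying $\sigma\otimes1$ shows that $z=M(x)$.
This proves (a) for even complexes.  The general case follows by
applying \eqref{prop-detection} to the coordinates of the two sides in a
basis of $R$.

Being a map of spectra, $\ell$ commutes with pullbacks and transfers.
So $\ell(P_S(x))$ is the transfer in $E$-cohomology of the pullback of
$\ell(x)$, which is $\bar S\cdot\ell(x)$ by the projection formula.
Both expressions are additive in $S$, and (b) follows.
\end{proof}

\section{The logarithm on multiples of the Euler class}
\label{sec-thom}

In this section we compare $\ell(1+w)$ with $w$, first on complexes with
a $v_n$-self map, then on suspensions, and then on Thom spaces.  Note
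that if $Z$ is a connected based space and $w\in\tE^0Z$, then $1+w$ is a
unit and $\ell(1+w)\in\tE^0Z$.

\begin{lemma}\label{lemma-periodic}
Let $V$ be a connected finite based complex with a $v_n$-self map $v$.
Then $\ell(1+w)=w$ for all $w\in\tE^0V$.
\end{lemma}

\begin{proof}
By the definition of $\ell$ and the naturality in
\S\ref{subsec-logarithm}(a), the two based maps
$\Oi\ell,\,s\colon GL_1(E)\to\Oi E$ become homotopic on applying $\Phi$.
By \S\ref{subsec-logarithm}(b), the classes $\ell(1+w)$ and $s(1+w)=w$
therefore have the same image in $\colim_j\tE^0(\Sigma^{jh}V)$.  All the
maps in this system are isomorphisms, because $v$ is a
$K(n)$-equivalence and $E$ is $K(n)$-local.
\end{proof}

\begin{lemma}\label{lemma-suspension}
For each $r\geq1$ there is a $d\geq1$ such that, for every based even
complex $W$ and every $w\in\tE^0(\Sigma^{2d}W)$,
$$\ell(1+w)\equiv w\mod\m^r\,\tE^0(\Sigma^{2d}W).$$
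\end{lemma}

\begin{proof}
The periodicity theorem \cite{hopkins-smith} provides generalized Moore
spectra; see \cite[\S4]{hovey-strickland}.  That is, there is a finite
spectrum $F$ of type $n$, with a map $\Sph\to F$ which induces on
$E$-homology the quotient map $E_*\to E_*/IE_*$ for some ideal
$I\subseteq\m^r$.  The dual of $F$ also has type $n$, and so has a
$v_n$-self map.  For $d$ large, the $2d$-fold suspension of the dual of
$\Sph\to F$ is realized by a map of spaces $\beta\colon V\to S^{2d}$,
where $V$ is as in \eqref{lemma-periodic}.

Since $\tE^*W$ is free, the K\"unneth theorem shows that
$$(\beta\wedge1)^*\colon\tE^0(S^{2d}\wedge W)\to\tE^0(V\wedge W)$$
has kernel $I\cdot\tE^0(S^{2d}\wedge W)$.  The complex $V\wedge W$ has
the $v_n$-self map $v\wedge1$, so $\ell(1+w)-w$ lies in this kernel by
\eqref{lemma-periodic}.
\end{proof}

\begin{prop}\label{prop-thom}
Let $X$ be an even complex and $r\geq1$.  If $k$ is sufficiently large,
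then for all $z\in E^0(BG\times X)$,
$$\ell(1+a^kz)\equiv a^kz\mod\m^ra^k\,E^0(BG\times X).$$
\end{prop}

\begin{proof}
Let $B=(\CP^\infty)^n$.  The characters $\alpha_i$ define a map
$BG\to B$, and the restriction
$$E^0(B\times X)=(E^0X)\powser{t_1,\dots,t_n}\to E^0(BG\times X)$$
is surjective.  Choose a lift $\tilde z$ of $z$.  Every character of $G$
is an integral combination of the $\alpha_i$, so there is a sum $\xi$ of
$p^n-1$ line bundles on $B$ whose Euler class restricts to $a$.

Let $U$ be the Thom class of $k\xi$ over $B\times X$.  By the Thom
isomorphism, there is a unique $\epsilon\in E^0(B\times X)$ such that
\begin{equation}\label{eq-thom}
\ell(1+U\tilde z)=U\tilde z+U\epsilon
\end{equation}
on the Thom space.  Pull this back along the zero section and then to
$BG\times X$.  We obtain $\ell(1+a^kz)=a^kz+a^k\epsilon$, so it remains
to show that $\epsilon$ maps into $\m^rE^0(BG\times X)$.

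Put $b=rp^n$ and $B'=(\CP^{b-1})^n$, and take $d$ as in
\eqref{lemma-suspension}.  If $k\geq nb+d$, then for dimension reasons
$k\xi|_{B'}\cong\eta\oplus\C^d$ for some complex bundle $\eta$.  The Thom
space of $k\xi$ over $B'\times X$ is then $\Sigma^{2d}W$, where $W$, the
Thom space of $\eta$ over $B'\times X$, is an even complex.  Restrict
\eqref{eq-thom} to $\Sigma^{2d}W$.  By \eqref{lemma-suspension} and the
Thom isomorphism, $\epsilon$ restricts to an element of
$\m^rE^0(B'\times X)$.  In other words,
$$\epsilon\in(\m^r,t_1^b,\dots,t_n^b)\,E^0(B\times X).$$
In $R$ we have $t_i^{p^n}\in\m R$, and hence $t_i^b\in\m^rR$.  This
gives the result.
\end{proof}

\begin{prop}\label{prop-second-part}
If $X$ is an even complex and $z\in E^0(BG\times X)$, then
$$\ell(1+\eb z)=\eb\,\lambda(z).$$
\end{prop}

\begin{proof}
The element $1+\eb z$ is a unit, since $\eb$ is a multiple of $a$.  Using
$\eb^2=p\eb$ and $\binom{p^k}{i}=\frac{p^k}{i}\binom{p^k-1}{i-1}$, we
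find
$$(1+\eb z)^{p^k}=1+p^k\eb\,z_k,\qquad
z_k=\sum_{i\geq1}\binom{p^k-1}{i-1}\frac{p^{i-1}}{i}z^i.$$
For fixed $i$, the integer $\binom{p^k-1}{i-1}$ tends $p$-adically to
$\binom{-1}{i-1}=(-1)^{i-1}$.  Since also $p^{i-1}/i\to0$, we have
$z_k\to\lambda(z)$.

By \eqref{prop-e-is-euler}, $p^k\eb=\eb^{\,k+1}$ is a unit multiple of
$a^{k+1}$.  So for fixed $r$ and all large $k$, \eqref{prop-thom} gives
$$p^k\ell(1+\eb z)=\ell(1+p^k\eb\,z_k)\equiv p^k\eb\,z_k
\mod p^k\m^r\,E^0(BG\times X).$$
The module $E^0(BG\times X)$ is finite and free over $\O$.  We may
therefore cancel $p^k$ and let $k\to\infty$, to get
$\ell(1+\eb z)\equiv\eb\,\lambda(z)$ modulo $\m^r$.  This holds for every
$r$, so the two sides are equal.
\end{proof}

\section{Proof of the main theorem}
\label{sec-proof}

\begin{proof}[Proof of \eqref{thm-main}]
Apply $\chi\otimes1$ to \eqref{prop-first-part}(a).  Since
$\chi(\eb)=p$ and $(\chi\otimes1)P_{A^*}=\psi_A$, the operation $M$
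satisfies \eqref{eq-M}.  If $X$ is an even complex, then $E^0X$ is a
free $\O$-module and embeds in $D\otimes E^0X$, so \eqref{eq-M}
determines $M(x)$.  By \eqref{prop-detection}, $M$ is the only natural
operation which satisfies \eqref{eq-M}.

Now let $X$ be an even complex and $x\in(E^0X)^\times$.  By
\eqref{prop-first-part} and \eqref{prop-second-part},
$$\eb\,\ell(x)=\ell(P_e(x))=\ell(1+\eb\,M(x))=\eb\,\lambda(M(x))$$
in $R\otimes E^0X$.  Applying $\sigma\otimes1$ gives
$\ell(x)=\lambda(M(x))$.  Both sides are natural operations, so by
\eqref{prop-detection} they agree on all spaces.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams}
J.~F. Adams, \emph{Infinite loop spaces}, Ann. of Math. Studies 90,
Princeton University Press, 1978.

\bibitem{ando}
M.~Ando, \emph{Isogenies of formal group laws and power operations in
the cohomology theories $E_n$}, Duke Math. J. \textbf{79} (1995),
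423--485.

\bibitem{bousfield}
A.~K. Bousfield, \emph{On the telescopic homotopy theory of spaces},
Trans. Amer. Math. Soc. \textbf{353} (2001), 2391--2426.

\bibitem{carmeli-yuan}
S.~Carmeli and A.~Yuan, \emph{Higher semiadditive Grothendieck--Witt
theory and the $K(1)$-local sphere}, arXiv:2109.12233.

\bibitem{drinfeld}
V.~G. Drinfel'd, \emph{Elliptic modules}, Math. USSR-Sb. \textbf{23}
(1974), 561--592.

\bibitem{gluck}
D.~Gluck, \emph{Idempotent formula for the Burnside algebra with
applications to the $p$-subgroup simplicial complex}, Illinois J. Math.
\textbf{25} (1981), 63--67.

\bibitem{goerss-hopkins}
P.~G. Goerss and M.~J. Hopkins, \emph{Moduli spaces of commutative ring
spectra}, Structured ring spectra, London Math. Soc. Lecture Note Ser.
315, Cambridge University Press, 2004, 151--200.

\bibitem{hkr}
M.~J. Hopkins, N.~J. Kuhn, and D.~C. Ravenel, \emph{Generalized group
characters and complex oriented cohomology theories}, J. Amer. Math.
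Soc. \textbf{13} (2000), 553--594.

\bibitem{hopkins-smith}
M.~J. Hopkins and J.~H. Smith, \emph{Nilpotence and stable homotopy
theory II}, Ann. of Math. \textbf{148} (1998), 1--49.

\bibitem{hovey-strickland}
M.~Hovey and N.~P. Strickland, \emph{Morava $K$-theories and
localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~666.

\bibitem{kahn-priddy}
D.~S. Kahn and S.~B. Priddy, \emph{Applications of the transfer to
stable homotopy theory}, Bull. Amer. Math. Soc. \textbf{78} (1972),
981--987.

\bibitem{kashiwabara}
T.~Kashiwabara, \emph{Hopf rings and unstable operations}, J. Pure Appl.
Algebra \textbf{94} (1994), 183--193.

\bibitem{kuhn}
N.~J. Kuhn, \emph{A guide to telescopic functors}, Homology Homotopy
Appl. \textbf{10} (2008), 291--319; arXiv:0802.0510.

\bibitem{landweber}
P.~S. Landweber, \emph{Homological properties of comodules over
$MU_*(MU)$ and $BP_*(BP)$}, Amer. J. Math. \textbf{98} (1976), 591--610.

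\bibitem{may}
J.~P. May, \emph{$E_\infty$ ring spaces and $E_\infty$ ring spectra},
with contributions by F.~Quinn, N.~Ray, and J.~Tornehave, Lecture Notes
in Math. 577, Springer, 1977.

\bibitem{ravenel-wilson}
D.~C. Ravenel and W.~S. Wilson, \emph{The Hopf ring for complex
cobordism}, J. Pure Appl. Algebra \textbf{9} (1977), 241--280.

\bibitem{rezk}
C.~Rezk, \emph{The units of a ring spectrum and a logarithmic cohomology
operation}, J. Amer. Math. Soc. \textbf{19} (2006), 969--1014;
arXiv:math/0407022.

\bibitem{stacey-whitehouse}
A.~Stacey and S.~Whitehouse, \emph{Stable and unstable operations in mod
$p$ cohomology theories}, Algebr. Geom. Topol. \textbf{8} (2008),
1059--1091; arXiv:math/0605471.

\bibitem{strickland-subgroups}
N.~P. Strickland, \emph{Finite subgroups of formal groups}, J. Pure
Appl. Algebra \textbf{121} (1997), 161--208.

\bibitem{strickland-symmetric}
N.~P. Strickland, \emph{Morava $E$-theory of symmetric groups}, Topology
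\textbf{37} (1998), 757--779.

\bibitem{wilson}
W.~S. Wilson, \emph{The $\Omega$-spectrum for Brown--Peterson
cohomology. Part I}, Comment. Math. Helv. \textbf{48} (1973), 45--55.

\end{thebibliography}

\end{document}
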